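\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{{\mathbb M}^{3\times3}}
\newcommand{\K}{\mathbb K}
\newcommand{\nah}{\nabla_{\!h}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cA}{\mathcal A}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \textit{#2}\par\smallskip\noindent}

\title[Three-dimensional equilibria of thin rods]{Three-dimensional equilibria of thin elastic rods near Kirchhoff equilibria of arbitrary Morse index}
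\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{74K10, 74B20, 74G35, 58E05}
\keywords{Nonlinear elasticity, rod theories, stationary points, Morse index}

\begin{document}

\begin{abstract}
We prove that every nondegenerate equilibrium of Kirchhoff's bending-torsion theory of rods, stable or not, is the limit of exact stationary points of the three-dimensional elastic energy, as the diameter of the cross-section tends to zero. The stationary points have the prescribed loads, rigidly clamped ends, and the same Morse index as the limit. The energy density is polyconvex and blows up as the Jacobian tends to zero. It follows that every Kirchhoff equilibrium is such a limit after an infinitesimal change of the data. Moreover, for almost every position of two clamps, the number of three-dimensional equilibria and their Morse indices become arbitrarily large as the rod becomes thin.
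\end{abstract}

\maketitle

\section{Introduction and Statement of the Main Results}

Kirchhoff's theory describes a thin elastic rod as a curve carrying an orthonormal frame. Its equilibrium equations have many solutions, and many of these are unstable. A basic question is whether they all correspond to equilibria of the three-dimensional body, or whether some are artefacts of the model. The method of $\Gamma$-convergence answers this question for minimizers only. The convergence theorems for stationary points leave it open as well, because they take the three-dimensional equilibria as given. Here we construct these equilibria, under physical growth conditions on the energy density. The limit configuration may involve large rotations, and its Morse index is arbitrary.

\medskip

We begin with the variational setting. The rod occupies $(0,L)\times hS$, where $S\subset\R^2$ is a bounded connected Lipschitz domain of unit area with centroid at the origin. We rescale to $\Omega=(0,L)\times S$ and write
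$$
x=(x_1,x'),\qquad \hat x=(0,x_2,x_3),\qquad \nah y=\big(\partial_1y\,\big|\,\tfrac1h\partial_2y\,\big|\,\tfrac1h\partial_3y\big).
$$
Let $\M_+$ be the set of matrices with positive determinant. On the energy density $W:\M\to[0,+\infty]$ we make the following assumptions, for some $p>3$ and $c,C>0$:
\begin{itemize}
\item[(H1)] $W$ is of class $C^2$ on $\M_+$, $W=+\infty$ outside $\M_+$, and $W(F)\to+\infty$ as $\det F\to0^+$;
\item[(H2)] $W(RF)=W(F)$ for $R\in SO(3)$, and $W(Id)=0$;
\item[(H3)] $W(F)\ge c\dist^2(F,SO(3))+c\dist^p(F,SO(3))$;
\item[(H4)] $W(F)$ is a convex lower semicontinuous function of $(F,\cof F,\det F)$;
\item[(H5)] for $F\in\M_+$ and $A\in\M$,
$$
|DW(F){\,:\,}AF|\le C(W(F)+1)|A|,\quad |D^2W(F)[AF,AF]|\le C(W(F)+1)|A|^2.
$$
\end{itemize}
The first inequality in (H5) is Ball's growth condition \cite{B02}, and the second is its analogue for second derivatives. An example is $W(F)=|F|^4+12/\det F-21$ on $\M_+$.

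We consider two kinds of boundary conditions:
\begin{itemize}
\item[(F)] $y=h\hat x$ on $\{0\}\times S$, and the other end is free;
\item[(C)] $y=h\hat x$ on $\{0\}\times S$ and $y=y_L+hR_L\hat x$ on $\{L\}\times S$, where $R_L\in SO(3)$ and $|y_L|<L$.
\end{itemize}
The clamped part of the boundary is denoted by $\Gamma$. Let $\cY_h$ be the class of all $y\in W^{1,p}(\Omega;\R^3)$ that satisfy the boundary conditions and have $W(\nah y)\in L^1(\Omega)$. Its elements are continuous on $\overline\Omega$. The rod is subject to a body force $h^2f$, with $f\in L^2((0,L);\R^3)$, and to a traction $h^2g$ on the end $x_1=L$, with $g\in\R^3$. Setting $n(s)=g+\int_s^Lf$ and integrating by parts, the scaled total energy is
$$
\cJ^h(y)=\frac1{h^2}\int_\Omega W(\nah y)\,dx-\int_\Omega n(x_1)\cdot\partial_1y\,dx .
$$

The $\Gamma$-limit of $\cJ^h$ is Kirchhoff's functional \cite{FJM,MM03}
$$
\cJ(R)=\frac12\int_0^L\K a_R\cdot a_R\,ds-\int_0^Ln\cdot Re_1\,ds .
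$$
Here $R\in W^{1,2}((0,L);SO(3))$ is the frame, $\gamma_R(s)=\int_0^sRe_1$ is the mid-fiber, and $a_R$ is defined by $R^TR'v=a_R\times v$. The positive definite matrix $\K$ is recalled in Section~\ref{sec:pr}. The admissible class $\cA$ is defined by $R(0)=Id$ and, in case (C), by $R(L)=R_L$ and $\gamma_R(L)=y_L$. It is a Hilbert manifold. An \emph{equilibrium} is a critical point of $\cJ$ on $\cA$. It is \emph{nondegenerate} if the Hessian has trivial kernel, and its \emph{index} is the Morse index of the Hessian.

\medskip

If $DW$ is globally Lipschitz, stationary points of $\cJ^h$ with bounded energy converge to equilibria of $\cJ$ \cite{MMS,MM08,P}. That assumption excludes (H1). Convergence under physical growth was proved by Mora and Scardia \cite{MS} for plates, and by Davoli and Mora \cite{DM} for rods with normal loads of order $h^\alpha$, $\alpha>2$. For those loads the limit rod has exactly one equilibrium. As observed in \cite[Section~2]{DM}, the available three-dimensional stationary points come from minimization, and their existence is otherwise a delicate matter.

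In the converse direction, isolated local minimizers of $\cJ$ are limits of local minimizers of $\cJ^h$ \cite{KS,CRS}. Other solutions have been obtained by centre manifolds \cite{Mi}, by the implicit function theorem (for plates, \cite{Mo}), and by global continuation \cite{HS}. These methods work in spaces of deformations with bounded strain. But along the edge where a clamped face meets a free one, the strain is in general unbounded already in linear elasticity \cite{Wi}. The same happens along re-entrant edges of the rod. Thus the behaviour of $W$ far from $SO(3)$ cannot be ignored, however small $h$ is. Standard critical point theory is not available either: $\cJ^h$ is not continuous on $W^{1,p}$, and no Palais--Smale condition is known for it. For the same reason we cannot use the theory of \cite{JS}, which requires a suitable energy-decreasing flow. Ball \cite[Section~2.7]{B02} lists the construction of non-minimizing equilibria and the treatment of mixed boundary conditions among the open problems of elasticity.

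Under (H1) the energy can be differentiated only in certain directions. We use the following ones.

\begin{defin}\label{def}
For $y\in\cY_h$ let $V(y)$ be the space of all $\psi\in W^{1,p}(\Omega;\R^3)$ such that $\psi=0$ on $\Gamma$ and $\nah\psi=B\nah y$ for some $B\in L^\infty(\Omega;\M)$. We call $y$ a \emph{stationary point} of $\cJ^h$ if
\begin{equation}\label{EL}
\int_\Omega DW(\nah y){\,:\,}\nah\psi\,dx=h^2\int_\Omega n\cdot\partial_1\psi\,dx\qquad\text{for all }\psi\in V(y).
\end{equation}
Its \emph{Morse index} is the maximal dimension of a subspace of $V(y)$ on which the quadratic form $\psi\mapsto\frac{d^2}{dt^2}\cJ^h(y+t\psi)|_{t=0}$ is negative definite.
\end{defin}

These expressions are well defined by (H5). Let $\phi\in C^1(\R^3;\R^3)$ be bounded, with bounded gradient, and vanish on $y(\Gamma)$. Then $\phi\circ y\in V(y)$, so \eqref{EL} implies the condition of \cite{B02,MS,DM}:
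\begin{equation}\label{Ball}
\int_\Omega DW(\nah y)(\nah y)^T{\,:\,}(\nabla\phi)\circ y\,dx=h^2\int_\Omega n\cdot\partial_1(\phi\circ y)\,dx\quad\text{for all such }\phi .
\end{equation}
For almost everywhere injective $y$ this is the equilibrium equation for the Cauchy stress. On any open set where $\nabla y$ and its inverse are bounded, \eqref{EL} also gives the usual weak Euler--Lagrange equation.

Our main result is the following.

\begin{teo}\label{main}
Assume (H1)--(H5) and either (F) or (C). Let $R_0$ be a nondegenerate equilibrium of $\cJ$ with index $k$, and let $\gamma_0=\gamma_{R_0}$. Then for every sufficiently small $h$ there is a stationary point $y^h$ of $\cJ^h$ with Morse index $k$, and as $h\to0$
\begin{equation}\label{conv}
y^h\to\gamma_0\ \text{uniformly},\qquad \nah y^h\to R_0\ \text{in }L^2,\qquad \cJ^h(y^h)\to\cJ(R_0).
\end{equation}
If $\gamma_0$ is injective, there are also almost everywhere injective $y^h\in\cY_h$ satisfying \eqref{Ball} and \eqref{conv}. For $k\ge1$ they are not $W^{1,p}$-local minimizers of $\cJ^h$ among almost everywhere injective deformations.
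\end{teo}

The next theorem shows that nondegeneracy is generic, and transfers the Morse theory of $\cJ$ to three dimensions. By a \emph{change of data} we mean a change of $(y_L,R_L)$ in case (C), and the replacement of $(f,g)$ by $(Of,Og)$, with $O\in SO(3)$, in case (F).

\begin{teo}\label{second}
Assume (H1)--(H5) and fix $f$ and $g$.
\begin{itemize}
\item[(i)] For almost every $(y_L,R_L)$ in case (C), and almost every $O$ in case (F), all equilibria are nondegenerate. Hence Theorem~\ref{main} applies to all of them.
\item[(ii)] Let $R_0$ be any equilibrium, for any data. There are changes of data, vanishing as $h\to0$, and stationary points $y^h$ for the changed data, such that $y^h\to\gamma_{R_0}$ uniformly and $\nah y^h\to R_0$ in $L^2$.
\item[(iii)] In case (C), for almost every $(y_L,R_L)$ the following holds. For every $N\in\mathbb N$ and all sufficiently small $h$, the functional $\cJ^h$ has at least two stationary points of each Morse index $0,2,4,\dots,2N$.
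\end{itemize}
\end{teo}

Part (iii) includes the unloaded rod, $f=0$. We do not claim that $y^h$ is unique or regular, and we do not treat degenerate equilibria with unchanged data.

A natural strategy would be to fix the $k$ unstable coordinates, minimize over the others, and then maximize. It runs into the possible nonuniqueness of the minimizers: the reduced function may have a corner at its maximum, and a corner yields no stationary point. We take the two operations in the opposite order. To each deformation $y$ near the limit configuration we attach a family $T_\xi y$, $\xi\in\R^k$, by composing $y$ with local diffeomorphisms of space that bend and twist the deformed rod (Lemma~\ref{key}). The energy is twice differentiable and uniformly concave along this family, although $y$ may be singular. The function $y\mapsto\max_\xi\cJ^h(T_\xi y)$ is lower semicontinuous, so it can be minimized by the direct method. A fixed point argument then turns a minimizer into a stationary point.

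Minimizing a fibrewise maximum is Nehari's idea \cite{N}; see \cite{SW} for indefinite functionals. Variations adapted to the position of the deformed mid-fiber appear, as test functions, in \cite{DM}. What is added here is a nonlinear family of such variations that is concave uniformly in $h$, and an argument that needs neither a group structure for this family nor a Palais--Smale condition.

\section{Preliminary Results}\label{sec:pr}

In this section we study $\cJ$ near $R_0$, collect the three-dimensional estimates that we need, and construct the maps $T_\xi$. Constants are independent of $h$ unless we say that $h$ is fixed. For $\theta\in\R^3$, we denote by $e^\theta$ the exponential of the skew matrix $v\mapsto\theta\times v$.

Let $\cL=D^2W(Id)$ and $Q_3(F)=\cL F{\,:\,}F$. The form $Q_3$ depends only on the symmetric part of $F$ and is positive definite on symmetric matrices. Write $\nabla'\beta=(\partial_2\beta\,|\,\partial_3\beta)$. The matrix $\K$ is defined by
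$$
\K a\cdot a=\min_{\beta\in W^{1,2}(S;\R^3)}\int_SQ_3(a\times\hat x\,|\,\nabla'\beta)\,dx'.
$$
There is a minimizer $\beta_a$ depending linearly on $a$ \cite[Lemma~2.1]{MM08}. We set $M(a)=(a\times\hat x\,|\,\nabla'\beta_a)$. Then
\begin{equation}\label{orth}
\int_S\cL M(a){\,:\,}(v\,|\,\nabla'\beta)\,dx'=0\qquad\text{for all }v\in\R^3,\ \beta\in W^{1,2}(S;\R^3).
\end{equation}
For $v=0$ this is the minimality condition. The mean $\overline M$ of $M(a)$ has zero first column, so a linear choice of $\beta$ gives $Q_3(\overline M)=0$. Hence $\cL\overline M=0$, which proves \eqref{orth} for all $v$.

Let $X$ be the space of $\theta\in W^{1,2}((0,L);\R^3)$ that vanish at the clamped ends. We use variations $e^\theta R$ with $\theta\in X$. In case (C) the tangent $Re_1$ is not constant, since $|y_L|<L$. Therefore the linearized constraint $\theta\mapsto\int_0^L\theta\times Re_1$ maps $C_c^\infty((0,L);\R^3)$ onto $\R^3$. The equilibrium equations are
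\begin{equation}\label{kirch}
m=R\K a_R,\qquad m'+Re_1\times n=0 .
\end{equation}
In case (F) they are complemented by $m(L)=0$. In case (C) they hold for a unique value of $g$, which is a Lagrange multiplier. In that case $g$ only adds the same constant to $\cJ^h$ and $\cJ$, so we may assume that it has this value.

Until the end of Section~\ref{sec:proof}, $R_0$ is as in Theorem~\ref{main}, $a_0=a_{R_0}$ and $J_0=\cJ(R_0)$. By \eqref{kirch}, $R_0\in C^2([0,L])$. By our choice of $g$, the differential of $\theta\mapsto\cJ(e^\theta R_0)$ at $0$ vanishes on all of $X$. Let $q$ be the second differential. The integrand of this functional is a polynomial of degree two in $\theta'$, with coefficients that are smooth in $\theta$. Hence
\begin{equation}\label{taylor}
\big|\cJ(e^\theta R_0)-J_0-\tfrac12q(\theta,\theta)\big|\le C\|\theta\|_\infty\|\theta\|_{W^{1,2}}^2\qquad\text{for }\theta\in X,\ \|\theta\|_\infty\le1 .
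\end{equation}
The form $q$ is a compact perturbation of a coercive form. If $\omega$ is smooth, an integration by parts shows that $q(\cdot,\omega)$ extends to a bounded linear functional on $C^0([0,L];\R^3)$.

The Hessian of $\cJ$ on $\cA$ is the restriction of $q$ to the tangent space $H$. Here $H=X$ in case (F), and $H=\{\theta\in X:\int_0^L\theta\times\gamma_0'=0\}$ in case (C). By density we can choose smooth $\omega_1,\dots,\omega_k\in H$, with derivatives compactly supported in $(0,L)$, such that
$$
q(\omega_i,\omega_j)=-\delta_{ij}.
$$
Since $R_0$ is nondegenerate with index $k$, the form $q$ is coercive on
$$
H_+=\{\theta\in H:\ q(\theta,\omega_i)=0\text{ for all }i\}.
$$
In case (C) we also choose $\hat\omega_1,\hat\omega_2,\hat\omega_3\in C_c^\infty((0,L);\R^3)$ with $\int_0^L\hat\omega_j\times\gamma_0'=e_j$. We fix $l>0$ such that all $\omega_i'$ and $\hat\omega_j'$ are supported in $[4l,L-4l]$, and we set $I=[l,L-l]$.

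For small $\xi\in\R^k$ and for $\gamma\in C^0(I;\R^3)$ close to $\gamma_0$ we define the rotation field
$$
P_{\xi,\gamma}=e^{\sum_i\xi_i\omega_i+\sum_j\zeta_j\hat\omega_j}.
$$
In case (F) the second sum is omitted. In case (C) the vector $\zeta=\zeta(\xi,\gamma)$ is determined by
\begin{equation}\label{close}
\int_IP_{\xi,\gamma}'\,\gamma\,ds=0 .
\end{equation}
At $(\xi,\zeta,\gamma)=(0,0,\gamma_0)$, the left-hand side has derivative $-e_j$ with respect to $\zeta_j$ and derivative $0$ with respect to $\xi$. By the implicit function theorem $\zeta$ is a smooth function, with $\zeta(0,\gamma)=0$ and $\zeta(\xi,\gamma_0)=O(|\xi|^2)$. For $R\in\cA$ uniformly close to $R_0$ we set
$$
\Theta_\xi R=P_{\xi,\gamma_R}R .
$$
This frame belongs to $\cA$; in case (C) this follows from \eqref{close} by an integration by parts.

\begin{lem}\label{slice}
On a uniform neighbourhood of $R_0$ in $\cA$ there is a map $\Xi$, with values in $\R^k$, such that
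$$
|\Xi(R)|\le C\|R-R_0\|_\infty,\qquad \Xi(\Theta_\xi R_0)=-\xi+O(|\xi|^2),\qquad \cJ(\Theta_{\Xi(R)}R)\ge J_0 .
$$
Equality holds in the last relation only if $\Theta_{\Xi(R)}R=R_0$.
\end{lem}

\begin{proof}
For small $\vartheta\in C^0([0,L];\R^3)$ let $R=e^\vartheta R_0$, and define $\theta=\theta(\xi,\vartheta)$ by $e^\theta=P_{\xi,\gamma_R}e^\vartheta$. This is a smooth map with values in $C^0$. It satisfies $\theta(0,\vartheta)=\vartheta$ and $\partial_{\xi_i}\theta(0,0)=\omega_i$. By the implicit function theorem the equations $q(\theta,\omega_j)=0$, $j=1,\dots,k$, have a smooth solution $\xi=\Xi$. Its differential at $\vartheta=0$ maps $\sum_i\xi_i\omega_i$ to $-\xi$. This gives the first two properties.

Now let $R\in\cA$ and $\xi=\Xi(R)$. Then $\theta\in X$ and $e^\theta R_0\in\cA$. In case (C) the constraint gives $|\int_0^L\theta\times\gamma_0'|\le C\|\theta\|^2_\infty$. So in both cases the $W^{1,2}$-distance of $\theta$ from $H_+$ is at most $C\|\theta\|_\infty^2$. By \eqref{taylor}, $\cJ(e^\theta R_0)\ge J_0+c\|\theta\|^2_{W^{1,2}}$ if the neighbourhood is small enough.
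\end{proof}

We turn to the three-dimensional energy. For $F\in\M_+$ and $|A-Id|\le\frac12$ we have
\begin{gather}
W(AF)\le C\big(W(F)+|A-Id|^2\big),\label{WAF}\\
|DW(F)F^T|\le C\big(W(F)+\dist(F,SO(3))\big).\label{DW}
\end{gather}
Indeed, Gronwall's lemma along the segment from $Id$ to $A$, together with (H5), gives $W(AF)+1\le C(W(F)+1)$. This and (H5) prove the two estimates when their right-hand sides are bounded away from zero. Otherwise they follow from (H3) and a Taylor expansion at $SO(3)$.

Let $\cO$ be the open set of all $B\in L^\infty(\Omega;\M)$ with $\|\dist(B,SO(3))\|_\infty<\frac12$. By (H2), (H5), \eqref{WAF} and dominated convergence, for each $y\in\cY_h$ the functional
\begin{equation}\label{Fy}
\cF_y(B)=\int_\Omega\Big(\frac1{h^2}W(B\nah y)-n\cdot B\partial_1y\Big)\,dx\quad\text{is of class $C^2$ on }\cO .
\end{equation}
If $\nah z=B\nah y$, then $\cJ^h(z)=\cF_y(B)$.

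To measure the distance of $y$ from $R_0$ we set $(v)_h=(v_1,hv_2,hv_3)$ and
$$
d_h(y)=\frac1h\max\big\{|y(\tilde x)-y(x)-R_0(x_1)(\tilde x-x)_h|:\ x,\tilde x\in\overline\Omega,\ |\tilde x_1-x_1|\le3h\big\}.
$$
We also write $\bar y(s)=\int_Sy(s,x')\,dx'$. We say that a sequence $y^h\in\cY_h$, with $h\to0$, has \emph{limit frame} $R$ if $\sup_h\cJ^h(y^h)<\infty$ and $\nah y^h\to R$ in $L^2$. The next result is essentially contained in \cite{FJM,MM03}, apart from the uniform estimates.

\begin{teo}\label{comp}
Let $y^h\in\cY_h$ with $h\to0$ and $\sup_h\cJ^h(y^h)<\infty$. Then $\int_\Omega W(\nah y^h)\le Ch^2$, and a subsequence has a limit frame $R\in\cA$. Along it $y^h\to\gamma_R$ uniformly, and we can write
$$
\nah y^h=R^h(Id+hG^h),\qquad R^h\to R\ \text{uniformly},\qquad G^h\wto G\ \text{in }L^2,
$$
with $R^h=R^h(x_1)\in SO(3)$. Moreover,
\begin{gather}
\liminf\cJ^h(y^h)\ge\cJ(R)+\frac12\int_\Omega Q_3(G-M(a_R))\,dx,\label{liminf}\\
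c_1\|R-R_0\|_\infty\le\liminf d_h(y^h)\le\limsup d_h(y^h)\le c_2\|R-R_0\|_\infty,\label{dh}
\end{gather}
where $c_1,c_2>0$ depend only on $S$.
\end{teo}

\begin{proof}
By (H3) the load term is at most $C+C(\int W(\nah y^h))^{1/2}$, which gives the energy bound. By the rigidity estimate of \cite{FJM}, in the form of \cite[Proposition~4.1]{MM08}, there are smooth rotations $R^h(x_1)$ with
$$
\|\nah y^h-R^h\|_{L^2}\le Ch,\qquad\|(R^h)'\|_{L^2}\le C.
$$
Along a subsequence, $R^h\wto R$ in $W^{1,2}$ and uniformly, and $G^h\wto G$ in $L^2$.

Fix $x\in\overline\Omega$ and set $P=R^h(x_1)$. On the slab $\{|\tilde x_1-x_1|\le3h\}$ we have $|R^h-P|^2\le Ch$. Also,
$$
|F-P|^p\le C|F-P|^2+C\dist^p(F,SO(3)).
$$
Thus the mean of $|\nah y^h-P|^p$ over the slab is at most $Ch$. In the original variables the slab is a copy of $(0,\lambda)\times S$, with $3\le\lambda\le6$, scaled by $h$. Morrey's inequality therefore gives
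$$
|y^h(\tilde x)-y^h(x)-R^h(x_1)(\tilde x-x)_h|\le Ch^{1+1/p}\qquad\text{for }|\tilde x_1-x_1|\le3h .
$$
This yields \eqref{dh} and the boundary values of $R$. Since $\bar y^h\to\gamma_R$ in $W^{1,2}$, it also yields the uniform convergence of $y^h$, and $R\in\cA$.

The functions $\beta^h=h^{-2}(y^h-\bar y^h-hR^h\hat x)$ have zero mean on $S$ and satisfy $\partial_j\beta^h=R^hG^he_j$ for $j=2,3$. So they are bounded in $L^2((0,L);W^{1,2}(S))$. Furthermore,
$$
R^hG^he_1=h^{-1}\big((\bar y^h)'-R^he_1\big)+(R^h)'\hat x+h\,\partial_1\beta^h .
$$
Passing to the limit we find $G=(v+a_R\times\hat x\,|\,\nabla'\beta)$, with $v=v(x_1)$. A Taylor expansion on the set $\{|G^h|\le h^{-1/2}\}$ gives, as in \cite{FJM},
$$
\liminf h^{-2}\int_\Omega W(\nah y^h)\,dx\ge\frac12\int_\Omega Q_3(G)\,dx.
$$
Now \eqref{liminf} follows from \eqref{orth}.
\end{proof}

The following lemma is taken from the proof of \cite[Theorem~3.1]{MS}.

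\begin{lem}\label{stress}
Let $F^h=R^h(Id+hG^h)$, where $R^h\in SO(3)$, $R^h\to R$ uniformly, $G^h\wto G$ in $L^2$, and $\int_\Omega W(F^h)\le Ch^2$. Then
$$
h^{-1}DW(F^h)(F^h)^T\wto R(\cL G)R^T\quad\text{in }L^1.
$$
\end{lem}

\begin{proof}
By (H2) we may take $R^h=Id$. On $\{|G^h|\le h^{-1/2}\}$ the left-hand side is $\cL G^h+o(1)|G^h|$, uniformly. The complement has measure at most $Ch$. By \eqref{DW}, the $L^1$ norm of the left-hand side on it is at most $Ch+Ch^{1/2}$.
\end{proof}

\begin{lem}\label{rec}
There are $\hat y^h\in\cY_h$ with $d_h(\hat y^h)\to0$ and $\cJ^h(\hat y^h)\to J_0$. If $\gamma_0$ is injective, they can be taken injective.
\end{lem}

\begin{proof}
For $\beta\in C^\infty_c((0,L)\times\R^2;\R^3)$ let $y=\gamma_0+hR_0\hat x+h^2R_0\beta$. The boundary conditions hold, $d_h(y)=O(h)$, and
$$
\nah y=R_0\big(Id+h(a_0\times\hat x\,|\,\nabla'\beta)+O(h^2)\big).
$$
Let $\nabla'\beta\to\nabla'\beta_{a_0}$ in $L^2(\Omega)$ and take a diagonal sequence. The formula for $y$ makes sense with $S$ replaced by a disc containing it, and its scaled gradient is $R_0(x_1)+O(h)$. So, for small $h$, $y$ is injective on every piece of the rod shorter than a fixed length. If $\gamma_0$ is injective, points that are not in a common piece have distinct images.
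\end{proof}

We conclude the section with the construction of $T_\xi$. Choose $\varepsilon>0$ such that $\varepsilon\int_0^L|\sum_i\xi_i\omega_i'|^2\le\frac14|\xi|^2$ for all $\xi$. By density there is a linear map $a\mapsto\tilde\beta_a\in C_c^\infty(\R^2;\R^3)$ such that $\widetilde M(a)=(a\times\hat x\,|\,\nabla'\tilde\beta_a)$ satisfies
\begin{equation}\label{eps}
\int_SQ_3\big(\widetilde M(a)-M(a)\big)\,dx'\le\varepsilon|a|^2 .
\end{equation}
We write $\alpha_\xi=a_{\Theta_\xi R_0}-a_0$. Note that $\alpha_0=0$, and that $\partial_{\xi_i}\alpha_\xi=R_0^T\omega_i'$ at $\xi=0$.

\begin{lem}\label{key}
There is $\delta_*>0$ with the following property. For $h<\delta_*$, $|\xi|<\delta_*$, and $y\in\cY_h$ with $d_h(y)<\delta_*$, one can define $T_\xi y\in\cY_h$ such that $T_0y=y$,
$$
\nah(T_\xi y)=B^y_\xi\nah y,\qquad B^y_\xi=P^y_\xi(Id+hZ^y_\xi)\in\cO,\qquad P^y_\xi(x)\in SO(3),
$$
and the following statements hold.
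\begin{itemize}
\item[(a)] The fields $P^y_\xi-P_{\xi,\gamma_0}$ and $Z^y_\xi-R_0\widetilde M(\alpha_\xi)R_0^T$, and their first and second derivatives in $\xi$, are bounded on $\Omega$ by $C(d_h(y)+h)$.
\item[(b)] For fixed $h$, the maps $(\xi,y)\mapsto T_\xi y\in C^0$ and $(\xi,y)\mapsto B^y_\xi\in L^\infty$ are smooth in $\xi$. They and their $\xi$-derivatives are of class $C^1$ in $(\xi,y)$, with respect to the uniform norm of $y$.
\item[(c)] If $y^h$ has limit frame $R$ and $\xi_h\to\xi$, with $|\xi|<\delta_*$, then $T_{\xi_h}y^h$ has limit frame $\Theta_\xi R$.
\item[(d)] If $\gamma_0$ is injective, then $T_\xi y(x)=T_\xi y(\tilde x)$ implies $y(x)=y(\tilde x)$.
\end{itemize}
\end{lem}

\begin{proof}
The construction applies to every continuous $y$ with $y=h\hat x$ on $\{0\}\times S$ and $d_h(y)<\delta_*$. Differentiability in (b) refers to this set. Put $\delta=d_h(y)+h$.

Let $\gamma$ be the convolution of $\bar y$, on $I$, with a standard even mollifier supported in $[-h,h]$. We average the inequality defining $d_h(y)$ over $\tilde x'$ and then convolve. For $s\in I$ and $|s-x_1|\le2h$ this gives
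\begin{equation}\label{gam}
\big|\gamma(s)-y(x)-R_0(x_1)\big((s-x_1)e_1-h\hat x\big)\big|\le\delta h,\qquad|\gamma'(s)-\gamma_0'(x_1)|\le C\delta .
\end{equation}
Adding at most $L/h+1$ increments of $\bar y$, starting from $\bar y(0)=0$, we also get
\begin{equation}\label{gam2}
\|y-\gamma_0\|_\infty+\|\gamma-\gamma_0\|_{C^1(I)}\le C\delta .
\end{equation}

Next we introduce coordinates around $\gamma$. Fix $\rho\in(0,l/4)$ with $16\rho\|\gamma_0''\|_\infty\le1$. Let $s_0\in[2l,L-2l]$, and let $z$ belong to the ball $N_{s_0}$ of centre $\gamma_0(s_0)$ and radius $\rho$. Consider
$$
\chi(s)=(z-\gamma(s))\cdot\gamma_0'(s),\qquad |s-s_0|\le3\rho .
$$
If $\delta_*$ is small, \eqref{gam2} gives $\chi'\le-\frac12$ and $|\chi(s_0)|<\frac32\rho$. Hence $\chi$ has a unique zero $\Sigma(z)$. The function $\Sigma$ is of class $C^2$, and
$$
\mu:=\nabla\Sigma=\frac{\gamma_0'}{\gamma'\cdot\gamma_0'-(z-\gamma)\cdot\gamma_0''}.
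$$
Here and below, functions of $s$ are evaluated at $s=\Sigma(z)$. Since $\chi(\Sigma(z))=0$, we can define $\eta=\eta(z)\in\R^2$ by
$$
z-\gamma=hR_0\hat\eta,\qquad\hat\eta=(0,\eta).
$$

Let $x\in\overline\Omega$ with $x_1\in[2l,L-2l]$ and $|x_1-s_0|\le\rho/2$. Then $z=y(x)$ lies in $N_{s_0}$ by \eqref{gam2}, and $|\chi(x_1)|\le\delta h$ by \eqref{gam}. Therefore $\sigma(x):=\Sigma(y(x))$ does not depend on $s_0$. Using \eqref{gam} again, we obtain at $z=y(x)$
\begin{equation}\label{coord}
|\sigma(x)-x_1|\le2\delta h,\qquad|\eta-x'|+|\mu-\gamma_0'(x_1)|\le C\delta .
\end{equation}

Let $P=P_{\xi,\gamma}$. Define $u(s)$ by $P^TP'v=u\times v$, and set $\alpha=R_0^Tu$. For $\gamma=\gamma_0$ this is exactly $\alpha_\xi$. On $N_{s_0}$ we define
$$
\Phi_\xi(z)=Pz-\int_l^{\Sigma(z)}P'(t)\gamma(t)\,dt+h^2PR_0\,\tilde\beta_\alpha(\eta).
$$
For $x_1\in[2l,L-2l]$ we set $T_\xi y(x)=\Phi_\xi(y(x))$. This is independent of $s_0$. It equals $y(x)$ if $x_1\le3l$, and $P(L)y(x)-\int_IP'\gamma$ if $x_1\ge L-3l$. We use these two expressions to define $T_\xi y$ up to the ends of the rod. In case (C) the second one is also $y(x)$, by \eqref{close}. So $T_\xi y$ satisfies the boundary conditions, and clearly $T_0y=y$.

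Let $\pi:\R^3\to\R^2$ be the projection onto the last two coordinates. Differentiation gives $\nabla\Phi_\xi=P(Id+hZ)$, with
\begin{equation}\label{Z}
Z=R_0(\alpha\times\hat\eta)\otimes\mu+R_0\nabla'\tilde\beta_\alpha(\eta)\,\pi R_0^T(Id-\gamma'\otimes\mu)+h\,Z_1 .
\end{equation}
The term $Z_1$ comes from the derivatives of $P$, $R_0$ and $\alpha$ in the last summand of $\Phi_\xi$. Since $\tilde\beta_\alpha$ is linear in $\alpha$ and has compact support, $|Z_1|\le C|\xi|$ and the $\xi$-derivatives of $Z_1$ are bounded. We define $P^y_\xi(x)$ and $Z^y_\xi(x)$ as the values of $P$ and $Z$ at $z=y(x)$. For $x_1\notin[2l,L-2l]$ we set $P^y_\xi(x)=P(x_1)$ and $Z_\xi^y(x)=0$. The formula for $\nah(T_\xi y)$ is then the chain rule.

To prove (a), insert \eqref{coord} in \eqref{Z}. Note that $\pi R_0^T\gamma'=O(\delta)$, and that $P_{\xi,\gamma}-P_{\xi,\gamma_0}=O(\delta)$ together with its derivatives in $\xi$ and $s$. We get
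$$
Z^y_\xi=R_0\big(\alpha_\xi\times\hat x\,\big|\,\nabla'\tilde\beta_{\alpha_\xi}(x')\big)R_0^T+O(\delta).
$$
The same holds after differentiation in $\xi$, because $\sigma$, $\eta$ and $\mu$ do not depend on $\xi$. In particular $B^y_\xi\in\cO$ for small $h$, and $T_\xi y$ has finite energy by \eqref{WAF}.

For fixed $h$, the map $y\mapsto\gamma$ is linear and bounded from $C^0$ to $C^3$. The formulas above involve only $\gamma$, $\gamma'$, $R_0$, $R_0'$ and smooth functions, and $R_0'$ is of class $C^1$. Thus (b) follows from the implicit function theorem for $\Sigma$ and the chain rule.

In the situation of (c), the energy of $T_{\xi_h}y^h$ is bounded by \eqref{WAF}. The curves $\gamma$ converge uniformly to $\gamma_R$ by Theorem~\ref{comp}. Hence $B^{y^h}_{\xi_h}\to P_{\xi,\gamma_R}$ uniformly, which proves (c).

Finally, \eqref{Z} shows that $|\nabla\Phi_\xi-Id|\le C|\xi|$ on the whole ball $N_{s_0}$. So $\Phi_\xi$ is injective there if $\delta_*$ is small. Also $|T_\xi y-y|\le C|\xi|$. If $T_\xi y(x)=T_\xi y(\tilde x)$, then $|\gamma_0(x_1)-\gamma_0(\tilde x_1)|\le C\delta_*$. If $\gamma_0$ is injective and $\delta_*$ is small, this forces $|x_1-\tilde x_1|\le\rho/2$. Then $T_\xi y$ is obtained from $y$ at both points by the same injective map, either $\Phi_\xi$ on $N_{x_1}$ or a rigid motion. This proves (d).
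\end{proof}

\section{Proof of the Main Result}\label{sec:proof}

We now prove Theorem~\ref{main}, in seven steps. For $y$ and $\xi$ as in Lemma~\ref{key} we set
$$
\cG_y(\xi)=\cJ^h(T_\xi y)=\cF_y(B^y_\xi),\qquad D(y)=\nabla\cG_y(0)\in\R^k .
$$
The function $\cG_y$ is of class $C^2$ by \eqref{Fy}. For $0<\delta<\delta_*$ let
$$
U_h(\delta)=\{y\in\cY_h:\ d_h(y)\le\delta,\ \cJ^h(y)\le J_0+\delta\}.
$$
If $k=0$, the parameter $\xi$ is absent and the argument reduces to local minimization.

\step{1}{Continuity properties at fixed thickness}
Let $h$ be fixed. Sublevel sets of $\cJ^h$ are bounded in $W^{1,p}$ by (H3). Since $p>3$, the minors of the gradient are weakly continuous, and $\cJ^h$ is sequentially weakly lower semicontinuous by (H4) \cite{B77}. Hence $U_h(\delta)$ is compact for uniform convergence. By Lemma~\ref{key}(b), for each $\xi$ the function $y\mapsto\cG_y(\xi)$ is lower semicontinuous on $U_h(\delta)$.

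Suppose that $y,z\in\cY_h$, that $d_h(z)<\delta_*$, and that $\nah z=A\nah y$ with $A\in\cO$. Then $\cG_z(\xi)=\cF_y(B^z_\xi A)$ for small $\xi$, so
\begin{equation}\label{D}
D_i(z)=\cF_y'(A)\big[\partial_{\xi_i}B^z_\xi|_{\xi=0}\,A\big].
\end{equation}
By \eqref{Fy} and Lemma~\ref{key}(b), the right-hand side is a $C^1$ function of $(z,A)\in C^0\times L^\infty$.

\step{2}{Uniform concavity along the fibres}
Let $h=h_\nu\to0$, $\delta_\nu\to0$, $\xi_\nu\to0$, and $y_\nu\in U_{h_\nu}(\delta_\nu)$. We claim that
\begin{equation}\label{claim}
\nabla\cG_{y_\nu}(\xi_\nu)\to0,\qquad D^2\cG_{y_\nu}(\xi_\nu)\to D^2\cG(0)\le-\tfrac34Id,
\end{equation}
where
$$
\cG(\xi)=\frac12\int_\Omega Q_3\big(M(a_0)+\widetilde M(\alpha_\xi)\big)\,dx-\int_0^Ln\cdot P_{\xi,\gamma_0}\gamma_0'\,ds .
$$

We first examine $\cG$. The matrix $\widetilde M(a)-M(a)$ has the form $(0\,|\,\nabla'\beta)$, so \eqref{orth} gives
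$$
\cG(\xi)=\cJ(\Theta_\xi R_0)+\frac12\int_\Omega Q_3\big(\widetilde M(\alpha_\xi)-M(\alpha_\xi)\big)\,dx .
$$
By \eqref{taylor}, the first term is $J_0-\frac12|\xi|^2+O(|\xi|^3)$. By \eqref{eps} and the choice of $\varepsilon$, the second term lies between $0$ and $\frac18|\xi|^2+O(|\xi|^3)$. Thus $\nabla\cG(0)=0$ and $D^2\cG(0)\le-\frac34Id$.

It suffices to prove the convergences in \eqref{claim} along a subsequence as in Theorem~\ref{comp}. By \eqref{dh} the limit frame is $R_0$. By \eqref{liminf} we then have $\cJ^h(y_\nu)\to J_0$ and $\cL G=\cL M(a_0)$. The load term in $\cG_{y_\nu}$ converges to the load term in $\cG$ with two derivatives, by Lemma~\ref{key}(a).

For the elastic term write $F=\nah y_\nu$ and $Z=Z^{y_\nu}_\xi$. By (H2) this term equals $h^{-2}\int_\Omega W((Id+hZ)F)$. At $\xi=\xi_\nu$ set
$$
F_\nu=(Id+hZ)F,\qquad E_\nu=h^{-1}DW(F_\nu)F_\nu^T .
$$
The first and second derivatives of the elastic term at $\xi_\nu$ are
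\begin{gather}
\int_\Omega E_\nu{\,:\,}\partial_{\xi_i}Z\,(Id+hZ)^{-1}\,dx,\label{d1}\\
\int_\Omega D^2W(F_\nu)[\partial_{\xi_i}Z\,F,\partial_{\xi_j}Z\,F]\,dx+\int_\Omega E_\nu{\,:\,}\partial_{\xi_i}\partial_{\xi_j}Z\,(Id+hZ)^{-1}\,dx .\label{d2}
\end{gather}
By Lemma~\ref{key}(a), $Z\to0$ uniformly. Its first and second derivatives converge uniformly to those of $R_0\widetilde M(\alpha_\xi)R_0^T$ at $\xi=0$. It follows that $F_\nu=R^h(Id+h\widetilde G^h)$ with $\widetilde G^h\wto G$ in $L^2$. Moreover $\int_\Omega W(F_\nu)\le Ch^2$ by \eqref{WAF}. Lemma~\ref{stress} yields
$$
E_\nu\wto R_0\big(\cL M(a_0)\big)R_0^T\qquad\text{in }L^1 .
$$
This allows us to pass to the limit in the two integrals containing $E_\nu$.

In the first integral of \eqref{d2}, both $F$ and $F_\nu$ converge to $R_0$ in measure. So the integrand converges in measure to $\cL\widetilde M(\partial_{\xi_i}\alpha_\xi){\,:\,}\widetilde M(\partial_{\xi_j}\alpha_\xi)$, evaluated at $\xi=0$. By (H5) it is bounded by $C(W(F_\nu)+1)$, which converges in $L^1$. Hence the integral converges as well. The limits of \eqref{d1} and \eqref{d2} are the derivatives at $0$ of the elastic term of $\cG$, and \eqref{claim} is proved.

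Arguing by contradiction, we deduce that there is $r_0\in(0,\delta_*)$ such that $D^2\cG_y(\xi)\le-\frac12Id$ whenever $h\le r_0$, $y\in U_h(r_0)$ and $|\xi|\le r_0$. For such $h$, $y$ and $\xi$,
\begin{equation}\label{conc}
\cG_y(\xi)\le\cJ^h(y)+D(y)\cdot\xi-\tfrac14|\xi|^2\le\cJ^h(y)+|D(y)|^2 .
\end{equation}

\step{3}{Every fibre contains a zero of $D$}
Choose $\delta_1\in(0,r_0]$ such that Lemma~\ref{slice} applies, with $|\Xi(R)|\le r_0$, to all $R\in\cA$ satisfying $c_1\|R-R_0\|_\infty\le\delta_1$. Then choose $r\in(0,r_0)$ so small that
$$
c_2\|\Theta_\xi R_0-R_0\|_\infty<\delta_1\quad\text{for }|\xi|\le r,\qquad\Xi(\Theta_\xi R_0)\cdot\xi<0\quad\text{for }|\xi|=r .
$$
We claim that there is $\delta_2\in(0,\delta_1]$ such that, for $h\le\delta_2$ and $y\in U_h(\delta_2)$,
\begin{align}
&T_\xi y\in U_h(\delta_1)&&\text{for }|\xi|\le r,\label{in}\\
&D(T_\xi y)\ne\lambda\xi&&\text{for }|\xi|=r,\ \lambda\ge0.\label{out}
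\end{align}

If not, there are $h_\nu\to0$, $y_\nu\in U_{h_\nu}(1/\nu)$ and $\xi_\nu\to\xi$ for which one of these statements fails. By Step~2, $y_\nu$ has limit frame $R_0$ and $D(y_\nu)\to0$. So $z_\nu=T_{\xi_\nu}y_\nu$ has limit frame $R=\Theta_\xi R_0$. By \eqref{dh} and \eqref{conc},
$$
\limsup d_{h_\nu}(z_\nu)<\delta_1,\qquad\limsup\cJ^{h_\nu}(z_\nu)\le J_0-\tfrac14|\xi|^2 .
$$
Thus \eqref{in} holds for large $\nu$. It must then be that $|\xi_\nu|=r$ and $D(z_\nu)=\lambda_\nu\xi_\nu$ with $\lambda_\nu\ge0$.

Let $\tilde\xi=\Xi(R)$. For large $\nu$ we have $\tilde\xi\cdot\xi_\nu<0$, so \eqref{conc} gives $\cG_{z_\nu}(\tilde\xi)\le\cJ^{h_\nu}(z_\nu)$. Using Lemma~\ref{slice}, Lemma~\ref{key}(c) and \eqref{liminf}, we obtain
$$
J_0\le\cJ(\Theta_{\tilde\xi}R)\le\liminf\cG_{z_\nu}(\tilde\xi)\le J_0-\tfrac14r^2 .
$$
This contradiction proves the claim.

Now fix $h\le\delta_2$ and $y\in U_h(\delta_2)$. By \eqref{D}, the map $\xi\mapsto D(T_\xi y)$ is continuous on the ball $\{|\xi|\le r\}$. Compose $\xi\mapsto\xi+D(T_\xi y)$ with the nearest point projection onto this ball. By Brouwer's theorem the composition has a fixed point, and by \eqref{out} the fixed point is not on the boundary. Therefore
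\begin{equation}\label{zero}
\text{there is $\xi$ with $|\xi|<r$ and }D(T_\xi y)=0 .
\end{equation}

\step{4}{The min-max problem}
For small $h$ the set $U_h(\delta_2)$ contains the deformation $\hat y^h$ of Lemma~\ref{rec}. By Step~1 this set is compact, and
$$
\Psi(y)=\max_{|\xi|\le r_0}\cG_y(\xi)
$$
is lower semicontinuous on it, being a supremum of lower semicontinuous functions. Let $z^h$ be a minimizer of $\Psi$ on $U_h(\delta_2)$. Let $\xi^h$ be given by \eqref{zero} for $y=z^h$, and define
$$
y^h=T_{\xi^h}z^h .
$$
Then $y^h\in U_h(\delta_1)$ and $D(y^h)=0$. Moreover, $\cJ^h(y^h)=\cG_{z^h}(\xi^h)\le\Psi(z^h)$. By the minimality of $z^h$ and \eqref{conc} we conclude that
\begin{equation}\label{min}
\cJ^h(y^h)\le\cJ^h(y)+|D(y)|^2\qquad\text{for every }y\in U_h(\delta_2).
\end{equation}

\step{5}{Convergence to the given equilibrium}
Take $y=\hat y^h$ in \eqref{min}. Since $D(\hat y^h)\to0$ by Step~2, we get $\limsup\cJ^h(y^h)\le J_0$. Let $R$ be the limit frame of a subsequence of $(y^h)$. By \eqref{dh}, $c_1\|R-R_0\|_\infty\le\delta_1$, so $\tilde\xi=\Xi(R)$ is defined. Since $D(y^h)=0$, \eqref{conc} yields
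$$
J_0\le\cJ(\Theta_{\tilde\xi}R)\le\liminf\cG_{y^h}(\tilde\xi)\le J_0-\tfrac14|\tilde\xi|^2 .
$$
Hence $\tilde\xi=0$, and $R=R_0$ by the equality case of Lemma~\ref{slice}. Theorem~\ref{comp} now gives \eqref{conv} and $d_h(y^h)\to0$ for the whole family. In particular, for small $h$,
\begin{equation}\label{int}
d_h(y^h)<\delta_2,\qquad\cJ^h(y^h)<J_0+\delta_2 .
\end{equation}

\step{6}{Stationarity and Morse index}
Fix $h$ such that \eqref{int} holds, and write $y=y^h$. Let $\psi\in V(y)$, with $\nah\psi=B\nah y$. The function $\cJ^h(y+t\psi)=\cF_y(Id+tB)$ is of class $C^2$ near $t=0$. By \eqref{int}, $y+t\psi\in U_h(\delta_2)$ for small $|t|$. By \eqref{D} and $D(y)=0$ we have
$$
D(y+t\psi)=t\Lambda\psi+o(t),
$$
where $\Lambda:V(y)\to\R^k$ is linear. Thus \eqref{min} becomes
\begin{equation}\label{fin}
\cJ^h(y+t\psi)\ge\cJ^h(y)-t^2|\Lambda\psi|^2+o(t^2).
\end{equation}
Since $t$ may have either sign, the first derivative at $t=0$ vanishes. This is \eqref{EL}. Inequality \eqref{fin} also shows that the second variation is nonnegative on the kernel of $\Lambda$. So the Morse index is at most $k$.

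For $\xi\in\R^k$ let $\psi_1$ and $\psi_2$ be the first and second derivatives of $t\mapsto T_{t\xi}y$ at $t=0$. They belong to $V(y)$ by Lemma~\ref{key}(b). Let $B_1$ and $B_2$ be the corresponding matrix fields. Then
$$
-\tfrac12|\xi|^2\ge D^2\cG_y(0)[\xi,\xi]=\cF_y''(Id)[B_1,B_1]+\cF_y'(Id)[B_2].
$$
The last term vanishes by \eqref{EL}. Therefore the linear map $\xi\mapsto\psi_1$ is injective, and the second variation is negative definite on its range. The Morse index equals $k$.

\step{7}{Injective deformations}
Assume that $\gamma_0$ is injective. We repeat the construction, keeping in $U_h(\delta)$ only the deformations that are injective outside a null set. For $y\in\cY_h$ this property is equivalent, by the area formula, to the Ciarlet--Ne\v cas condition $\int_\Omega\det\nabla y\le|y(\Omega)|$. That condition is preserved under weak convergence in $W^{1,p}$ \cite{CN}, so the new sets are still compact. They contain $\hat y^h$ for small $h$ by Lemma~\ref{rec}, and the maps $T_\xi$ preserve the property by Lemma~\ref{key}(d). Hence Steps~1--5 remain valid.

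In Step~6 we take $\psi=\phi\circ y^h$, with $\phi$ as in \eqref{Ball}. For small $|t|$ the map $z\mapsto z+t\phi(z)$ is injective, so $y^h+t\psi$ is admissible. Then \eqref{fin} gives \eqref{Ball}. Finally, $T_\xi y^h\to y^h$ in $W^{1,p}$ as $\xi\to0$, and $\cJ^h(T_\xi y^h)\le\cJ^h(y^h)-\frac14|\xi|^2$ by \eqref{conc}. So $y^h$ is not a local minimizer if $k\ge1$. The proof of Theorem~\ref{main} is complete.\qed

\section{Generic Data and Multiplicity}

In view of Theorem~\ref{main}, Theorem~\ref{second} reduces to statements about the one-dimensional problem. We first describe the topology of $\cA$ in case (C). Let $\mathcal P$ be the space of all $R\in W^{1,2}((0,L);SO(3))$ with $R(0)=Id$ and $R(L)=R_L$.

\begin{lem}\label{top}
In case (C), every continuous map from a compact space into $\mathcal P$ is homotopic in $\mathcal P$ to a map into $\cA$. In particular $\cA$ is not empty, and its rational homology has dimension at least two in every even degree.
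\end{lem}

\begin{proof}
Write $y_L=|y_L|v$ with $|v|=1$, and choose $R_1\in SO(3)$ with $R_1e_1\cdot v=|y_L|/L$. The frame $R_*(s)=e^{2\pi sv/L}R_1$ has nonconstant tangent, and $\int_0^LR_*e_1=y_L$. As in Section~\ref{sec:pr}, there are $\hat\omega_j\in C_c^\infty((0,L);\R^3)$ such that
$$
\zeta\mapsto\int_0^Le^{\sum_j\zeta_j\hat\omega_j}R_*e_1\,ds
$$
is a local diffeomorphism at $\zeta=0$.

Let $\tau>0$ be so small that the $\hat\omega_j$ are supported in $(2\tau,L-\tau)$. Fix a Lipschitz path on $[\tau,L]$ that starts and ends at $R_L$ and agrees with $R_*$ on $[2\tau,L-\tau]$. Inserting a loop in $[L-\tau,L]$ if necessary, we may assume that it is null-homotopic. Given $R\in\mathcal P$, compress $R$ to $[0,\tau]$ and continue with this path. The resulting map of $\mathcal P$ into itself is homotopic to the identity.

The endpoint of the new mid-fiber is within $6\tau$ of $y_L$. If $\tau$ is small, we can restore the value $y_L$ by multiplying by $e^{\sum_j\zeta_j\hat\omega_j}$, where $\zeta$ depends continuously on $R$. Shrinking $\zeta$ to $0$ is a homotopy in $\mathcal P$. This proves the first assertion.

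It follows that the homology of $\cA$ maps onto that of $\mathcal P$. The space $\mathcal P$ has two components, each homotopy equivalent to the loop space of $S^3$. That loop space has one-dimensional rational homology in every even degree \cite[\S17]{Mil}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
The proof is split into three steps.

\step{1}{The shooting map}
In case (C), solve \eqref{kirch} with $R(0)=Id$ and $m(0)=m_0$, regarding $g$ as a parameter. The solution exists on $[0,L]$, since $|m'|\le|n|$. Define
$$
\Pi:\R^6\to\R^3\times SO(3),\qquad\Pi(m_0,g)=(\gamma_R(L),R(L)).
$$
The equations are analytic in the unknowns and in $g$, so $\Pi$ is real analytic. For $|y_L|<L$, the equilibria correspond bijectively to the points of $\Pi^{-1}(y_L,R_L)$.

A function $\theta\in H$ lies in the kernel of the Hessian if and only if it solves the linearization of \eqref{kirch} for some increment of $g$. Hence this kernel consists of the variations of $R$ generated by the kernel of $D\Pi$. A nonzero increment of $(m_0,g)$ generates a nonzero variation, because $Re_1$ is not constant. So an equilibrium is nondegenerate exactly when $D\Pi$ is invertible at the corresponding point.

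In case (F), solve \eqref{kirch} backwards from $m(L)=0$ and $R(L)=P$, and set $\Pi(P)=R(0)$. This is a real analytic map of $SO(3)$ into itself. The frame $OR$ is an equilibrium for the loads $(Of,Og)$ if and only if $R$ is such a solution with $\Pi(P)=O^T$. As before, the equilibrium is nondegenerate exactly when $D\Pi(P)$ is invertible.

\step{2}{Proof of (i) and (ii)}
Statement (i) is Sard's theorem for $\Pi$. For every choice of the data, $\cJ$ has a minimizer on the nonempty class $\cA$. Hence the range of $\Pi$ has positive measure, and by Sard's theorem the Jacobian of $\Pi$ is not identically zero. Since the Jacobian is analytic on a connected manifold, it is nonzero on a dense set.

By continuous dependence for \eqref{kirch}, every equilibrium is therefore a uniform limit of nondegenerate equilibria with converging data. We apply Theorem~\ref{main} to each of them and take a diagonal family. This proves (ii).

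\step{3}{Proof of (iii)}
The functional $\cJ$ is smooth and bounded below on the complete Hilbert manifold $\cA$. It satisfies the Palais--Smale condition. Indeed, a Palais--Smale sequence $R_\nu$ has a subsequence converging weakly in $W^{1,2}$ and uniformly to an element of $\cA$. The constraint is a submersion at the limit. So there are bounded multipliers $g_\nu$ such that $m_\nu'+R_\nu e_1\times n_\nu\to0$ in $W^{-1,2}$, where $n_\nu=g_\nu+\int_s^Lf$. Since $m_\nu$ is bounded in $L^2$, a subsequence of $m_\nu$ converges strongly in $L^2$. Hence $R_\nu$ converges strongly in $W^{1,2}$ along this subsequence.

Let $(y_L,R_L)$ be as in (i). By the Morse inequalities \cite{Pal}, the number of equilibria of index $k$ is at least the $k$-th Betti number of $\cA$. By Lemma~\ref{top} there are at least two equilibria of each even index. We apply Theorem~\ref{main} to two equilibria of each index $0,2,\dots,2N$. For small $h$ the resulting stationary points are distinct by \eqref{conv}, and they have the required Morse indices.
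\end{proof}

\end{document}
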